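\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vare}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title{Colors Make Simplex Range Reporting Harder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In colored simplex range reporting, $n$ colored points in $\IR^d$ are stored so that the $k$ distinct colors inside a query simplex can be listed. We determine the space needed for query time $O(Q+k)$ on a pointer machine: up to a factor of $n^{\vare}$ it is $n^d/Q^{d-1}$, for every fixed $d\ge 2$. Without colors, about $n+(n/Q)^d$ space is enough. In particular, near-linear space cannot give query time $O(n^{\theta}+k)$ for any $\theta<1$, even for triangles in the plane. We obtain similar lower bounds for halfspaces in five or more dimensions. The hard instances are built from an infinite class field tower.
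\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ points in $\IR^d$, each carrying a {\em color}. A color is {\em present} in a range $q\subseteq\IR^d$ if some point of that color lies in $q$, and $k$ denotes the number of colors present. The {\em colored simplex range reporting} problem asks for a data structure on $S$ that lists these $k$ colors when $q$ is a simplex. For example, if the points are wildlife sightings colored by species, a query asks: ``Which species have been seen in this triangular region of the map?''

A range with few colors may contain many points, so enumerating the points is too slow. The aim is a query time of $O(Q+k)$, where the {\em search time} $Q$ depends only on $n$. Throughout, $d$ is fixed, $\vare>0$ is an arbitrarily small constant, and $\log$ is to base two.

\subsection{Previous work and background}

\paragraph{Uncolored simplex reporting.}
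If all colors are distinct, linear space gives search time $O(n^{1-1/d})$~\cite{m93,c12}. More generally, search time $Q$ is achieved with space about $n+(n/Q)^{d}$~\cite{csw92,m93}. Chazelle and Rosenberg~\cite{cr96} proved that this trade-off is optimal on a pointer machine up to a factor of $n^{\vare}$, and Afshani~\cite{a13} reduced the gap. These lower bounds carry over to the colored problem, but they are trivial once $Q\ge n^{1-1/d}$. We know of no stronger lower bound for the colored problem.

\paragraph{Colored reporting for special ranges.}
Colored searching was introduced by Janardan and Lopez~\cite{jl93}; see~\cite{gjrs18} for a survey. Gupta, Janardan and Smid~\cite{gjs96} studied ranges that are not axis-parallel. For halfplanes, linear space gives $O(\log n+k)$ query time~\cite{gjs96,acty09}. For halfspaces in $\IR^3$, linear space gives $O(n^{2/3+\vare}+k)$ time~\cite{gjrs18}, and Chan, He and Nekrich~\cite{chn20} obtain $O((k+1)\log n)$ expected time with $O(n\log n)$ space. Fat triangles can be handled with $O(n^{1+\vare})$ space and polylogarithmic search time~\cite{gjs97}. Agarwal and van Kreveld~\cite{ak96} report the connected components of a set of segments that meet a query segment, using $O(n^{1+\vare})$ space and $O(n^{1/2+\vare}+k)$ time.

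\paragraph{Reduction to emptiness.}
For general simplices one can build a tree on the colors and place an emptiness structure at each node~\cite{gjrs18}. This uses near-linear space, and for $k\geq 1$ its query time is $n^{1-1/d}k^{1/d}$ up to logarithmic factors. No bound of the form $O(n^{\theta}+k)$ with $\theta<1$ follows.

\subsection{Motivation}

\paragraph{Output sensitivity in near-linear space.}
Can near-linear space and query time $O(n^{\theta}+k)$, for some $\theta<1$, be achieved for colored simplices with $d\ge2$, or for colored halfspaces with $d\ge 4$? What if polylogarithmic time per color is allowed? These questions go back to the work of Gupta, Janardan and Smid~\cite{gjs96}; see also~\cite{gjrs18}.

\paragraph{The price of colors.}
In the special cases above, the colored problem costs about as much as an uncolored one. The usual proof replaces each color class by a small number of simple objects, of which a query meets $O(1)$. It is natural to ask whether the same can be done for simplices.

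\subsection{Our results and techniques}

\subsubsection{Specific problems}

\paragraph{Simplices.}
On a pointer machine, the optimal space for query time $O(Q+k)$ is $n^d/Q^{d-1}$, up to a factor of $n^{\vare}$ (Theorem~\ref{thm:main}). For $Q=n^{\theta}$ this is $n^{1+(d-1)(1-\theta)}$, so the first question has a negative answer in this model. For instance, triangle queries in $O(\sqrt n+k)$ time need linear space without colors and $n^{3/2-\vare}$ space with colors.

\paragraph{Halfspaces.}
For $d\ge5$ and $e=\lfloor (d+1)/3\rfloor$, colored halfspace reporting needs $\Omega(n^{e-\vare}/Q^{e-1})$ space (Theorem~\ref{thm:halfspace}). We do not treat halfspaces in $\IR^4$.

\paragraph{More time per color.}
The pointer machine bounds still hold if $c\log n$ time per color is allowed, for a small constant $c>0$. For structures that answer a query by scanning precomputed lists of colors, they hold even with $n^{c}$ time per color (Theorem~\ref{thm:lists}). Table~\ref{table:results} collects the results.

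\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Query range & Query cost & Uncolored space & Colored space (new) & Model\\
\hline\hline
simplex, $d\ge2$ & $Q+k$ & $O(n+(n/Q)^d)$ & $\Theta(n^d/Q^{d-1})$ & PM\\
 & & \cite{m93} & Theorem~\ref{thm:main} & \\
\hline
halfspace, $d\ge5$ & $Q+k$ & $O(n+(n/Q)^{\lfloor d/2\rfloor})$ & $\Omega(n^e/Q^{e-1})$ & PM\\
 & & see \cite{a17} & Theorem~\ref{thm:halfspace} & \\
\hline
simplex, $d\ge2$ & $Q+kn^{c}$ & $O(n+(n/Q)^d)$ & $\Theta(n^d/Q^{d-1})$ & lists\\
 & & \cite{m93} & Theorems~\ref{thm:main}(B), \ref{thm:lists} & \\
\hline
\end{tabular}
\caption{Space needed for a given query cost. Factors of $n^{\vare}$ are hidden, $e=\lfloor (d+1)/3\rfloor$, and $c>0$ depends on $d$ and $\vare$. PM stands for the pointer machine.}
\label{table:results}
\end{table}

\subsubsection{Our techniques}

The argument of Chazelle~\cite{c90} and of Chazelle and Rosenberg~\cite{cr96} needs an instance in which no small group of output items is shared by many queries. We do not ask this of the whole output. In our instance many colors sit at the same location, and every query through that location reports all of them. Instead we apply the argument to a constant fraction of each output, which we call the {\em light} colors.

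For this to work, a typical query containing a color must look different from a typical query through a given point of that color. We start with a grid of points and polynomial curves in the style of Elekes~\cite{e02}, and reduce it modulo $\Theta(\log n)$ primes. Each color is obtained by a random sieve on the residues. Passing through a given point of the color biases a query at every prime. A set of queries can avoid this bias only if it is nearly constant modulo almost every prime, and then it is very small.

The bias at one prime is visible only if the prime has constant size. We therefore work in number fields with many prime ideals of the same constant norm. Such fields have been used for codes~\cite{l86,g03} and in the recent disproof of the unit distance conjecture~\cite{abg26}. To show that small elements survive the sieve we use Gaussian weights on ideal lattices~\cite{b93,mr07,pr07}. The upper bound combines standard tools.

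\paragraph{Paper organization.}
Section~\ref{sec:simplex} derives the bounds for simplices from a combinatorial theorem. Section~\ref{sec:field} prepares the number theory, and Section~\ref{sec:hard} proves the combinatorial theorem. Section~\ref{sec:appl} treats halfspaces and list structures, and Section~\ref{sec:concl} lists open problems.

\section{Colored Simplex Reporting in $\IR^d$}\label{sec:simplex}

We use the usual pointer machine model for lower bounds~\cite{c90,cr96}. A data structure is a directed graph with a root and out-degree at most two. Each node is labeled with at most one color; a node that stores a point is labeled with the color of that point. A query starts at the root and repeatedly follows an edge out of a node that it has already visited. Every color present must label a visited node. The size is the number of nodes, and the query time is at least the number of nodes visited. All other computation is free.

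\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\vare\in(0,1)$.
\begin{enumerate}[label=\Alph*)]
\item {\bf Lower bound.} There is a constant $c>0$ such that, for all large $n$ and all $1\le Q\le n$, some set of $n$ colored points in $\IR^d$ has the following property. Every pointer machine structure that answers colored simplex queries on it in time $Q+ck\log n$ has size $\Omega(n^{d-\vare}/Q^{d-1})$.
\item {\bf Upper bound.} For $\log n\le Q\le n$, every set of $n$ colored points in $\IR^d$ has a pointer machine structure of size $O(n^{d+\vare}/Q^{d-1})$ that answers colored simplex queries in $O(Q+k)$ time.
\end{enumerate}
\end{theorem}

Subsection~\ref{subsec:instance} states the properties of the hard instance, and Subsection~\ref{subsec:pm} deduces part~(A) from them. Subsection~\ref{subsec:upper} proves part~(B).

\subsection{Transformation from polynomial curves}\label{subsec:instance}

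The hard instance lives in the plane, and its queries are graphs of polynomials. Points of different colors may coincide in it. The next theorem is proved in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
Fix $d\ge2$ and $\eta\in(0,1)$. There is an integer $\beta\geq 1$ such that the following holds for all large $n$ and all $1\le Q\le n^{1-\eta}$. There are a set $S$ of $n$ colored points in $\IR^2$, a finite family $\cF$ of real polynomials of degree less than $d$, numbers $w\ge8\beta Q$ and $\alpha\ge1$, and for each $f\in\cF$ a set $W(f)$ of exactly $w$ colors, such that:
\begin{enumerate}[label=(P\arabic*)]
\item All colors of $W(f)$, and at most $17w$ colors in total, are present on the graph of $f$.
\item Any set of $\beta$ colors is contained in $W(f)$ for at most $\alpha$ polynomials $f\in\cF$.
\item $|\cF|/\alpha\ge(n/Q)^{d-\eta}$.
\end{enumerate}
\end{theorem}

Map each point $(a,b)\in S$ to $(a,a^2,\dots,a^{d-1},b)\in\IR^d$. Map $f(z)=\sum_{i=0}^{d-1}x_iz^i$ to the hyperplane $z_d=x_0+x_1z_1+\dots+x_{d-1}z_{d-1}$. The image of $(a,b)$ lies on this hyperplane exactly when $b=f(a)$.

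Now replace each hyperplane by a large and very flat simplex, whose interior contains the points on the hyperplane and which misses all other points. Since there are finitely many queries, the points can then be perturbed into general position without changing any answer. So each $f\in\cF$ can be treated as a simplex query in $\IR^d$.

\subsection{Lower bound}\label{subsec:pm}

The following lemma is the counting argument of~\cite{c90,cr96}, applied to $W(f)$ in place of the whole output.

\begin{lemma}\label{lem:pm}
Let $L\ge1$. If a pointer machine structure answers every query $f\in\cF$ by visiting at most $Lw$ nodes, then its size is at least
\[\frac{|\cF|\,w}{4\alpha\beta\,2^{9L\beta^2}}.\]
\end{lemma}

\begin{proof}
Call a set of $\beta$ colors {\em close} if its members label nodes that are reachable from one common node by paths of at most $8L\beta$ edges. At most $2^{8L\beta+1}$ nodes are so reachable from a given node. A structure of size $N$ therefore has at most $N2^{9L\beta^2}$ close sets.

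Fix $f$. The visited nodes form a rooted tree, and a walk around this tree takes fewer than $2Lw$ steps. Select one visited node for each color of $W(f)$, and order these nodes by their first appearance on the walk. Form $\lfloor w/\beta\rfloor\ge w/(2\beta)$ disjoint groups of $\beta$ consecutive nodes.

The groups occupy disjoint stretches of the walk, so at least half of the stretches have at most $8L\beta$ steps. The highest node on such a stretch reaches every node of the group by at most $8L\beta$ edges. Hence $W(f)$ contains at least $w/(4\beta)$ close sets. By (P2), each close set is counted for at most $\alpha$ queries. Thus $|\cF|w/(4\beta)\le\alpha N2^{9L\beta^2}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(A).}
Let $\eta=\vare/d$. If $Q>n^{1-\eta}$, then $n^{d-\vare}/Q^{d-1}\le n$, and any input with $n$ distinct colors proves the claim.

Otherwise take the instance of Theorem~\ref{thm:hard} and put $c=\vare/(306\beta^2)$. By (P1) and $w\geq Q$, each query visits at most $Lw$ nodes, where $L=1+17c\log n$. Then $2^{9L\beta^2}=O(n^{\vare/2})$. By Lemma~\ref{lem:pm} and (P3), the size is
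\[\Omega\!\left(Q\,(n/Q)^{d-\eta}\,n^{-\vare/2}\right)=\Omega\!\left(n^{d-\vare}/Q^{d-1}\right).\]

\begin{remark}\label{rem:log}
The cost of $c\log n$ per color cannot be raised by more than a constant factor in this model. Since computation is free, a balanced binary tree on the colors answers every query by visiting $O(1+k\log n)$ nodes.
\end{remark}

\subsection{Upper bound}\label{subsec:upper}

We use Chazelle's cuttings~\cite{c93}. Given $m$ hyperplanes in $\IR^d$ and $1<s\le m$, the space can be divided into $O(s^d)$ simplicial cells, each crossed by at most $m/s$ hyperplanes. A search structure of size $O(s^d)$ locates a point among the cells in $O(1+\log s)$ time.

\paragraph{Initial structure.}
We first obtain size $O(n^{d+\vare})$ and query time $O(\log n+k)$ with a standard multi-level structure (cf.~\cite{csw92}). Fix $s=n^{\vare/(d(d+1))}$. A level-$i$ structure on a subset $S'$ answers queries that are intersections of $i$ halfspaces. Level $0$ is the list of distinct colors in $S'$, and a single point is tested directly at any level.

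For $i\ge1$, dualize $S'$ and build a cutting with parameter $\min\{s,|S'|\}$. For each cell, build level-$(i-1)$ structures on the hyperplanes above it and on those below it. Build a level-$i$ structure recursively on the hyperplanes crossing it.

The recursion has constant depth. At depth $j$ there are $O(s^{dj})$ subproblems, each with at most $|S'|/s^j$ points and $O(s^d)$ cells. By induction on $i$ the size is $O(|S'|^ds^{di})$, which is $O(n^{d+\vare})$ for $i=d+1$.

A query locates the dual point of one halfspace, and continues in one level-$(i-1)$ structure and in the recursive structure of that cell. Degeneracies are removed by enlarging and perturbing the halfspaces symbolically. In total the query performs $O(1)$ point locations and reads $O(1)$ lists, each containing only colors that are present. A flag on each color suppresses duplicates.

\paragraph{Final structure.}
Sort $S$ by color and cut it into $g=\lceil Q/\log n\rceil$ groups of at most $\lceil n/g\rceil$ consecutive points. Build the initial structure on each group, and query all of them. The groups report at most $k+g$ colors in total, so the time is $O(g\log n+k)=O(Q+k)$. The size is $O(n^{d+\vare}/g^{d-1})$. Starting with $\vare/2$ in place of $\vare$ absorbs the logarithmic factors and gives Theorem~\ref{thm:main}(B).

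\section{Small Numbers That Survive a Random Sieve}\label{sec:field}

This section constructs the set $A$ from which the first coordinates of the points will be taken. It rests on the following known consequence of the Golod--Shafarevich theorem.

\begin{fact}[{\cite[Section 2.1]{abg26}}; see also \cite{hmr21}]\label{fact:tower}
Let $\Delta=3\cdot5\cdot7\cdot11\cdot13\cdot17$. There are infinitely many primes $p$ with this property: for every power of two $D$, there is a totally real number field $F$ of degree $D$ with $|\disc F|\le\Delta^D$ in which $p$ splits completely.
\end{fact}

In more detail, let $p$ be any prime that splits completely in $\mathbb{Q}(\sqrt{-1},\sqrt5,\sqrt{13},\sqrt{17},\sqrt{21},\sqrt{33})$. It is shown in~\cite{abg26} that the maximal totally real pro-$2$ extension of $\mathbb{Q}$ that is unramified away from $\Delta$ and completely split at $p$ is infinite, and that its finite subfields obey the discriminant bound. An infinite pro-$2$ group has open subgroups of every $2$-power index, which gives every degree $D$.

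\paragraph{Notation.}
Let $\cO$ be the ring of integers of $F$ and $\sigma_1,\dots,\sigma_D$ the real embeddings of $F$. We view $\cO$ as a lattice in $\IR^D$ through these embeddings, and write $\|x\|^2=\sum_i\sigma_i(x)^2$. We have $p\cO=\fp_1\cdots\fp_D$ with $\cO/\fp_j=\IF_p$. The residue of $x$ modulo $\fp_j$ is written $x^{(j)}$, and the indices $j\in[D]=\{1,\dots,D\}$ are called {\em blocks}.

We need three standard facts; for the first two see~\cite{n99}.
\begin{enumerate}[label=(F\arabic*)]
\item A nonzero element $x$ of a fractional ideal $I$ has $\prod_i|\sigma_i(x)|\ge N(I)$. Hence $\max_i|\sigma_i(x)|\ge N(I)^{1/D}$ and $\|x\|\ge\sqrt D\,N(I)^{1/D}$.
\item A nonzero ideal $I$ has covolume $N(I)\sqrt{|\disc F|}$. Its dual lattice $I^*$ is a fractional ideal of norm $1/(N(I)\,|\disc F|)$.
\item If all nonzero vectors of a lattice in $\IR^D$ have length at least $\lambda$, then at most $(2u+1)^D$ lattice vectors have length at most $u\lambda$. This follows by packing balls of radius $\lambda/2$.
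\end{enumerate}

For the rest of the section, fix $\delta\in(0,1)$ and $p$ with $p^{\delta/3}\ge\Delta$, and let $D$ be sufficiently large. Put
\[R=p^{\delta},\qquad t=\lceil\delta D/2\rceil,\qquad A=\{a\in\cO:\|a\|\le R\sqrt D\}.\]

\begin{lemma}\label{lem:sieve}
{\bf (Sieve lemma.)} Let $n_1,\dots,n_D\in\{1,\dots,p\}$ satisfy $\prod_j(p/n_j)\le p^t/2$. Choose sets $Z_1,\dots,Z_D\subseteq\IF_p$ independently, with $Z_j$ uniform among the sets of size $n_j$. With probability at least $1/3$, some $a\in A$ has $a^{(j)}\in Z_j$ for all $j$.
\end{lemma}

We first find a distribution on $A$ whose residues rarely collide, and then apply the second moment method.

\subsection{A distribution with few collisions}

The next proof is the smoothing argument for Gaussians on lattices~\cite{b93,mr07}.

\begin{lemma}\label{lem:gauss}
There is a probability distribution $\mu$ on $A$ such that, for independent $a,a'\sim\mu$ and every $J\subseteq[D]$,
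\[\pi_J:=\Prob\big[a^{(j)}=a'^{(j)}\text{ for all }j\in J\big]\le2p^{-\min\{|J|,t\}}.\]
\end{lemma}

\begin{proof}
Write $g_s(x)=e^{-\pi\|x\|^2/s^2}$. Let $I$ be a product of at most $t$ distinct ideals $\fp_j$, possibly $I=\cO$. For large $D$ we have $N(I)^{1/D}\le p^{2\delta/3}$. By (F1) and (F2), every nonzero vector of $I^*$ has length at least $\sqrt D/(\Delta p^{2\delta/3})\ge\lambda$, where $\lambda=\sqrt D/R$.

For $s\ge R$ and $y\in\cO$, Poisson summation gives
\[\sum_{x\in y+I}g_s(x)=\frac{s^D}{N(I)\sqrt{|\disc F|}}\sum_{\xi\in I^*}e^{-\pi s^2\|\xi\|^2}\cos(2\pi\langle\xi,y\rangle).\]
For $i\geq1$, at most $(2i+3)^D\le5^{iD}$ vectors $\xi$ have length in $[i\lambda,(i+1)\lambda)$, by (F3). Each contributes at most $e^{-\pi iD}$ in absolute value. As $5e^{-\pi}<1$, the terms with $\xi\ne0$ sum to $o(1)$ as $D\to\infty$. Uniformly in $I$, $s$ and $y$, we get
\begin{equation}\label{eq:poisson}
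\sum_{x\in y+I}g_s(x)=(1+o(1))\frac{s^D}{N(I)\sqrt{|\disc F|}}.
\end{equation}

For $x\in\cO\setminus A$ we have $g_R(x)\le e^{-3\pi D/4}g_{2R}(x)$. Apply \eqref{eq:poisson} with $I=\cO$, once for $s=R$ and once for $s=2R$. It shows that $\cO\setminus A$ carries a fraction $O((2e^{-3\pi/4})^D)=o(1)$ of the total $g_R$-weight of $\cO$.

Let $\mu$ be proportional to $g_R$ on $A$. By \eqref{eq:poisson}, every coset of $I$ has $\mu$-probability at most $(1+o(1))/N(I)\le2/N(I)$. To finish, condition on $a'$ and take for $I$ the product of $\min\{|J|,t\}$ of the ideals $\fp_j$ with $j\in J$.
\end{proof}

\subsection{Proof of the sieve lemma}

Define
\[Y=\sum_{a\in A}\mu(a)\prod_{j=1}^D\frac{p}{n_j}\,\mathbf 1[a^{(j)}\in Z_j].\]
Then $\E[Y]=1$, and it suffices to show that $\Prob[Y>0]\ge1/3$. For $u,u'\in\IF_p$ we have
\[\frac{p^2}{n_j^2}\,\Prob[u,u'\in Z_j]=y_j+z_j\mathbf 1[u=u'],\qquad\text{where}\quad y_j=\frac{p(n_j-1)}{n_j(p-1)},\quad z_j=\frac p{n_j}-y_j.\]
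Both $y_j$ and $z_j$ are nonnegative, and $y_j+z_j/p=1$. Expand the product over $j$ and use $\pi_J\le2p^{-|J|}+2p^{-t}$:
\[\E[Y^2]=\sum_{J\subseteq[D]}\pi_J\prod_{j\in J}z_j\prod_{j\notin J}y_j\le2\prod_j\Big(y_j+\frac{z_j}p\Big)+2p^{-t}\prod_j\frac p{n_j}\le3.\]
By the Cauchy--Schwarz inequality, $\Prob[Y>0]\ge\E[Y]^2/\E[Y^2]\ge1/3$. This proves Lemma~\ref{lem:sieve}.

\section{The Hard Instance}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Subsection~\ref{subsec:param} fixes the parameters and Subsection~\ref{subsec:build} gives a random construction. Subsections~\ref{subsec:many} and~\ref{subsec:few} establish (P1) and (P2).

\subsection{Parameters}\label{subsec:param}

\paragraph{Constants.}
The following quantities depend only on $d$ and $\eta$, and are chosen in this order.
\begin{enumerate}
\item Let $\delta=\eta/(6d^2)$ and $\gamma=\delta/(64\cdot3^d)$.
\item Let $p$ be a prime from Fact~\ref{fact:tower} with $p^{\delta/3}\ge\max\{\Delta,8/\gamma\}$. In particular $p$ is odd, $p\ge6d+3$, and $R=p^\delta\ge\max\{d,3\sqrt\Delta\}$.
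\item Let $Z\subseteq\IF_p$ contain each element independently with probability $\gamma$. Put
\[\nu=\Prob[Z\ne\emptyset],\qquad\omega_0=\Prob\Big[|Z|=\frac{p+1}2\Big],\qquad\omega=\frac{\omega_0}{3^d\gamma},\qquad\kappa=\min\Big\{\frac{\omega}{16},\frac{1-\nu}2\Big\}.\]
Then $\nu\ge1/2$, $\kappa>0$ and $64\omega_0/\omega=\delta$.
\item Let $C=2+(4\eta^{-1}\ln p+4)/\kappa$. Choose an integer $r_0\ge1/\delta$ such that
\begin{equation}\label{eq:r}
(pCr/\delta)^d\le p^{\delta r}\qquad\text{for all }r\ge r_0.
\end{equation}
\item Let $\beta=\lceil(2/\kappa)\ln(4p^{2r_0d})\rceil$.
\end{enumerate}

\paragraph{Sizes.}
Given $n$ and $Q$, define $T$ by $p^{(1+(2d+3)\delta)T}=n/Q$. Let $D$ be the largest power of two with $Dr_0\le T$, and set
\[r=\lfloor T/D\rfloor,\qquad P=p^{rD},\qquad K=\lceil QP^{\delta}\rceil.\]
Since $n/Q\ge n^\eta$, the degree $D$ tends to infinity with $n$. We have $r_0\le r<2r_0$ and $(1-\delta)T\le rD\le T$. Hence
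\begin{equation}\label{eq:P}
P^{1+(2d+3)\delta}\le n/Q\qquad\text{and}\qquad P\ge(n/Q)^{1-(2d+4)\delta}\ge n^{\eta/2}.
\end{equation}
Let $F$, $\cO$ and $A$ be as in Section~\ref{sec:field}, for these $\delta$, $p$ and $D$.

\subsection{Queries, points and colors}\label{subsec:build}

Regard $F$ as a subfield of $\IR$ through $\sigma_1$. Choose reals $\tau_1,\dots,\tau_r$ that are linearly independent over $F$, and let $V=\cO\tau_1+\dots+\cO\tau_r\subseteq\IR$. An element $v=\sum_lv_l\tau_l$ of $V$ has {\em components} $v_l\in\cO$ and residues $v^{(j)}=(v_1^{(j)},\dots,v_r^{(j)})\in\IF_p^r$.

\paragraph{Queries.}
Let $X=\{x\in\cO:|\sigma_i(x)|\le p/3\text{ for all }i\}$. The family $\cF$ consists of all polynomials of degree less than $d$ whose coefficients lie in $X\tau_1+\dots+X\tau_r$.

Let $\Phi$ be the set of polynomials of degree less than $d$ with coefficients in $\IF_p^r$, so that $|\Phi|=p^{rd}$. The {\em graph} of $\varphi\in\Phi$ is the set of $p$ pairs $(u,\varphi(u))$ with $u\in\IF_p$. By interpolation in each of the $r$ coordinates, any $d$ pairs of the graph determine $\varphi$. Reducing the coefficients of $f\in\cF$ in block $j$ gives $f^{(j)}\in\Phi$, and $f(a)^{(j)}=f^{(j)}(a^{(j)})$ for $a\in\cO$.

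\paragraph{Locations.}
All points will be placed in the set $U=\{(a,f(a)):a\in A,\ f\in\cF\}\subseteq\IR^2$.

\begin{lemma}\label{lem:count}
The map $f\mapsto(f^{(1)},\dots,f^{(D)})$ is injective on $\cF$. Moreover,
\[P^{(1-\delta)d}\le|\cF|\le P^d\qquad\text{and}\qquad|U|\le P^{1+(2d+1)\delta}.\]
\end{lemma}

\begin{proof}
By (F1), a nonzero element of $p\cO$ has a conjugate of absolute value at least $p$. So the elements of $X$ are distinct modulo $p\cO$. This gives injectivity and $|\cF|\le P^d$.

By averaging, some translate of $[0,p/3]^D$ contains at least $(p/3)^D/\sqrt{|\disc F|}\ge p^{(1-\delta)D}$ points of $\cO$. Subtracting one of them from all of them gives that many points of $X$. Hence $|\cF|=|X|^{rd}\ge P^{(1-\delta)d}$.

By (F1) and (F3), $|A|\le(2R+1)^D\le p^{2\delta D}$. Fix $a\in A$. Each component of $f(a)$ lies in the box $\prod_i[-B_i,B_i]$, where $B_i=(dp/3)\max\{1,|\sigma_i(a)|\}^{d-1}\ge1$. By (F1), the unit cubes centered at points of $\cO$ have disjoint interiors, so this box contains at most $\prod_i(2B_i+1)\le\prod_i3B_i$ such points. The AM--GM inequality gives
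\[\prod_i\max\{1,|\sigma_i(a)|\}\le(1+R^2)^{D/2}\le R^{2D}.\]
Each of the $r$ components therefore takes at most $(dp)^DR^{2(d-1)D}\le p^{(1+(2d-1)\delta)D}$ values. Thus $|U|\le p^{2\delta D}P^{1+(2d-1)\delta}\le P^{1+(2d+1)\delta}$.
\end{proof}

\paragraph{Colors.}
There are $K$ colors. For each color $\chi$, each block $j$ and each pair in $\IF_p\times\IF_p^r$, {\em mark} the pair for $(\chi,j)$ with probability $\gamma$, all independently. Place a point of color $\chi$ at $(a,b)\in U$ if $(a^{(j)},b^{(j)})$ is marked for $(\chi,j)$ in every block $j$.

By Lemma~\ref{lem:count} and \eqref{eq:P}, the number of points is at most $K|U|\le QP^{1+(2d+3)\delta}\le n$. Pad to exactly $n$ points by adding points of one extra color that lie on no query curve.

For $\varphi\in\Phi$, define
\[Z_{\chi,j}(\varphi)=\{u\in\IF_p:(u,\varphi(u))\text{ is marked for }(\chi,j)\}.\]
This set is distributed like $Z$. The construction gives the following.

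\begin{observation}\label{obs:present}
A color $\chi$ is present on the graph of $f\in\cF$ if and only if some $a\in A$ has $a^{(j)}\in Z_{\chi,j}(f^{(j)})$ for all $j$.
\end{observation}

\paragraph{Light colors.}
We say that $\varphi$ is {\em live} for $(\chi,j)$ if $Z_{\chi,j}(\varphi)\ne\emptyset$, and {\em heavy} for $(\chi,j)$ if $|Z_{\chi,j}(\varphi)|=(p+1)/2$. A color $\chi$ is {\em light} for $f\in\cF$ if
\begin{itemize}
\item $\chi$ is present on the graph of $f$, and
\item $f^{(j)}$ is heavy for $(\chi,j)$ in at most $16\omega_0D$ blocks $j$.
\end{itemize}

\subsection{Every query has many light colors}\label{subsec:many}

Put $\rho=\nu^D$ and $w=\lfloor K\rho/8\rfloor$. Since $\rho\ge2^{-D}\ge P^{-\delta/2}$, we have $K\rho\ge QP^{\delta/2}$. In particular, $w\ge8\beta Q$ for large $n$.

\begin{lemma}\label{lem:many}
With probability $1-o(1)$, every $f\in\cF$ has at least $w$ light colors, and at most $17w$ colors are present on its graph.
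\end{lemma}

\begin{proof}
Fix $f$ and $\chi$, and let $n_j=|Z_{\chi,j}(f^{(j)})|$. The event that all $n_j$ are positive has probability $\rho$, and it is necessary for $\chi$ to be present. Condition on this event. The $n_j$ remain independent.

Each block is now heavy with probability $\omega_0/\nu\le2\omega_0$. By Markov's inequality, more than $16\omega_0D$ blocks are heavy with probability at most $1/8$.

Next, $\E[1/(|Z|+1)]\le1/((p+1)\gamma)$ and $1/m\le2/(m+1)$ for $m\ge1$. So the conditional expectation of $p/n_j$ is at most $2/(\gamma\nu)\le4/\gamma$. By Markov's inequality again, except with probability $1/8$,
\[\prod_j\frac p{n_j}\le8\,(4/\gamma)^D\le\frac12(8/\gamma)^D\le\frac{p^t}2.\]

Thus the sizes $n_j$ pass both tests with probability at least $3/4$. Given the sizes, the sets $Z_{\chi,j}(f^{(j)})$ are independent and uniform. Lemma~\ref{lem:sieve} and Observation~\ref{obs:present} then show that $\chi$ is present with probability at least $1/3$.

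Without the conditioning, $\chi$ is light for $f$ with probability at least $\rho/4$, and present with probability at most $\rho$. The colors are independent. By Chernoff bounds, except with probability $e^{-\Omega(K\rho)}$, at least $K\rho/8\ge w$ colors are light and at most $2K\rho\le17w$ are present. Since $K\rho\ge P^{\delta/2}$ and $|\cF|\le P^d$, a union bound over $f$ completes the proof.
\end{proof}

\subsection{Few queries share $\beta$ light colors}\label{subsec:few}

\begin{lemma}\label{lem:few}
Let $\alpha=P^{(2d+2)\delta}$. With probability at least $3/4$, for every set $B$ of $\beta$ colors there are at most $\alpha$ queries $f\in\cF$ for which all colors of $B$ are light.
\end{lemma}

The proof starts from the bias mentioned in the introduction: one known mark on the graph of $\varphi$ makes it much more likely that $\varphi$ is heavy.

\begin{lemma}\label{lem:bias}
Fix $\chi$, $j$ and $\varphi$, and condition on the status, marked or unmarked, of at most $d-1$ pairs of the graph of $\varphi$.
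\begin{enumerate}[label=(\alph*)]
\item If none of these pairs is marked, then $\varphi$ is live with probability at most $\nu$.
\item If one of them is marked, then $\varphi$ is heavy with probability at least $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), at most $p$ pairs remain, each marked independently with probability $\gamma$.

In case (b), the given pattern has probability at most $\gamma$. Conditioned on $\varphi$ being heavy, $Z_{\chi,j}(\varphi)$ is a uniform set of size $(p+1)/2$. Examine the given pairs one at a time. Each then has its prescribed status with probability at least $((p-1)/2-d)/p\ge1/3$. So the pattern has probability at least $3^{-d}$ given that $\varphi$ is heavy. By Bayes' rule, the probability in question is at least $\omega_03^{-d}/\gamma=\omega$.
\end{proof}

\paragraph{Exceptional polynomials.}
Fix a set $B$ of $\beta$ colors. Call $\varphi\in\Phi$ {\em exceptional} in block $j$ if it is live for $(\chi,j)$ for all $\chi\in B$, and heavy for $(\chi,j)$ for fewer than $\omega\beta/4$ colors $\chi\in B$. Let $E_j$ be the set of these polynomials.

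A sequence in $\Phi$ is {\em scattered} if the graph of each member has at most $d-1$ pairs in the union of the graphs of the earlier members. Let $\ell_j$ be the greatest length of a scattered sequence in $E_j$.

\begin{observation}\label{obs:scatter}
$|E_j|\le(p\ell_j)^d$.
\end{observation}

\begin{proof}
The graphs of a longest scattered sequence cover at most $p\ell_j$ pairs. Every $\varphi\in E_j$ passes through $d$ of these pairs, since otherwise it could be appended. Those $d$ pairs determine $\varphi$.
\end{proof}

\begin{lemma}\label{lem:scatter}
With probability at least $3/4$, every set $B$ of $\beta$ colors has $\sum_j\ell_j<CrD$.
\end{lemma}

\begin{proof}
Let $\Lambda=D+\lceil(2\ln K+4)/\kappa\rceil$. By \eqref{eq:P}, $\ln K\le\ln n\le2\eta^{-1}rD\ln p$, and hence $\Lambda\le CrD$.

Fix $B$, and fix one scattered sequence for each block, with total length $\Lambda$. Go through these $\Lambda$ polynomials in order. On reaching $\varphi$ in block $j$, reveal the marks on its graph in that block for all colors of $B$. Before this step, at most $d-1$ pairs of the graph have been revealed, and the colors are conditionally independent. There are two cases.
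\begin{itemize}
\item At least $\beta/2$ colors have no mark on the revealed pairs. By Lemma~\ref{lem:bias}(a), $\varphi$ is live for all of them with probability at most $\nu^{\beta/2}\le e^{-\kappa\beta}$.
\item At least $\beta/2$ colors have a mark on a revealed pair. By Lemma~\ref{lem:bias}(b), the expected number of colors for which $\varphi$ is heavy is at least $\omega\beta/2$. By a Chernoff bound, this number is below $\omega\beta/4$ with probability at most $e^{-\omega\beta/16}\le e^{-\kappa\beta}$.
\end{itemize}
In both cases $\varphi$ is exceptional with conditional probability at most $e^{-\kappa\beta}$. So all $\Lambda$ polynomials are exceptional with probability at most $e^{-\kappa\beta\Lambda}$.

If $\sum_j\ell_j\ge\Lambda$, then this event occurs for some choice of sequences, because a prefix of a scattered sequence is scattered. There are at most $2^{\Lambda+D}\le4^\Lambda$ ways to choose the lengths and $|\Phi|^\Lambda$ ways to choose the polynomials. The choice of $\beta$ gives $4|\Phi|\le e^{\kappa\beta/2}$. A union bound over the sequences and over $B$ bounds the failure probability by
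\[K^\beta\big(4|\Phi|e^{-\kappa\beta}\big)^\Lambda\le K^\beta e^{-\kappa\beta\Lambda/2}\le e^{-2\beta}<1/4.\qedhere\]
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:few}.}
Assume the conclusion of Lemma~\ref{lem:scatter}, and fix $B$. At most $\delta D$ blocks have $\ell_j>Cr/\delta$. In every other block, $|E_j|\le p^{\delta r}$ by Observation~\ref{obs:scatter} and \eqref{eq:r}.

Suppose that all colors of $B$ are light for $f$. Then $f^{(j)}$ is live for $(\chi,j)$ for every $\chi\in B$ and every $j$, and it is heavy for at most $16\omega_0D\beta$ of these pairs $(\chi,j)$. A block with $f^{(j)}\notin E_j$ accounts for at least $\omega\beta/4$ heavy pairs. So there are at most $64\omega_0D/\omega=\delta D$ such blocks.

Consequently there is a set $J$ of at most $2\delta D$ blocks such that $f^{(j)}\in E_j$ and $|E_j|\le p^{\delta r}$ for all $j\notin J$. By Lemma~\ref{lem:count}, $f$ is determined by its reductions. Choosing $J$, then the reductions inside $J$, and then those outside $J$, we find that the number of such $f$ is at most
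\[2^D\cdot p^{rd\cdot2\delta D}\cdot p^{\delta rD}\le P^{(2d+2)\delta}=\alpha.\]

\subsection{Final instance}

For large $n$, some choice of marks satisfies both Lemma~\ref{lem:many} and Lemma~\ref{lem:few}. Fix such a choice, and let $W(f)$ be any $w$ colors that are light for $f$. The two lemmas give (P1) and (P2). By Lemma~\ref{lem:count} and \eqref{eq:P},
\[\frac{|\cF|}{\alpha}\ge P^{d-(3d+2)\delta}\ge(n/Q)^{d-(2d^2+7d+2)\delta}\ge(n/Q)^{d-\eta},\]
since $2d^2+7d+2\le6d^2$ for $d\ge2$. This is (P3), and Theorem~\ref{thm:hard} is proved.

\section{Further Applications of the Hard Instance}\label{sec:appl}

\subsection{Colored halfspace reporting}

\begin{theorem}\label{thm:halfspace}
Fix $d\ge5$ and $\vare\in(0,1)$, and let $e=\lfloor(d+1)/3\rfloor$. There is a constant $c>0$ such that, for all large $n$ and all $1\le Q\le n$, colored halfspace reporting in $\IR^d$ with query time $Q+ck\log n$ needs $\Omega(n^{e-\vare}/Q^{e-1})$ space on a pointer machine.
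\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:hard} with $e\ge2$ in place of $d$. For a small enough $\zeta>0$, a point $(a,b)\in S$ lies on the graph of $f\in\cF$ exactly when $(b-f(a))^2\le\zeta$. This inequality is linear in the monomials
\[b^2,\qquad b,\,ab,\,\dots,\,a^{e-1}b,\qquad a,\,a^2,\,\dots,\,a^{2e-2}.\]
There are $3e-1\le d$ of them. Use them as the coordinates of the point, and set any remaining coordinates to zero. Each $f$ becomes a halfspace in $\IR^d$ with the same answer, and the proof of Theorem~\ref{thm:main}(A) applies unchanged.
\end{proof}

\subsection{Structures that scan lists}

By Remark~\ref{rem:log}, the model of Section~\ref{sec:simplex} cannot address polylogarithmic time per color. For that regime we use a variant of the indexability model~\cite{hkmps02} with blocks of variable length.

A {\em list structure} is a family of lists, each consisting of distinct colors, and its size is their total length. A query selects some lists, for free, whose union contains all colors present. The selected lists may overlap and may contain absent colors. Partition trees and cutting trees with a color list for each canonical subset have this form, and so does the structure of Subsection~\ref{subsec:upper}.

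\begin{theorem}\label{thm:lists}
Fix $d\ge2$ and $\vare\in(0,1)$. There is a constant $c>0$ such that the following holds for all large $n$ and all $1\le Q\le n$. On some set of $n$ colored points in $\IR^d$, every list structure that answers each simplex query with at most $Q$ lists of total length at most $Q+kn^c$ has size $\Omega(n^{d-\vare}/Q^{d-1})$. For halfspaces and $d\ge5$, the same holds with the bound of Theorem~\ref{thm:halfspace}.
\end{theorem}

\begin{proof}
As before, let $\eta=\vare/d$; the case $Q>n^{1-\eta}$ is trivial. Take the instance of Theorem~\ref{thm:hard} and put $c=\vare/(2\beta)$. The lists selected by $f\in\cF$ have total length at most $Lw$, where $L=1+17n^c$.

Call a selected list {\em useful} for $f$ if it contains at least $2\beta$ colors of $W(f)$, and these form at least a $1/(4L)$ fraction of it. The other selected lists contain at most $2\beta Q+w/4\le w/2$ colors of $W(f)$. So the useful lists have total length at least $w/2$.

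Suppose that a list of length $m$ is useful for $f$ and contains $x$ colors of $W(f)$. The fraction of its $\beta$-element subsets that lie in $W(f)$ is
\[\binom x\beta\Big/\binom m\beta\ge\Big(\frac x{2m}\Big)^{\beta}\ge(8L)^{-\beta}.\]
By (P2), the list is useful for at most $\alpha(8L)^\beta$ queries. Summing the lengths of useful lists over all $f$ shows that the size is at least $|\cF|w/(2\alpha(8L)^\beta)$. Since $(8L)^\beta=O(n^{\vare/2})$, (P3) gives the claim. For halfspaces, use the lifting in the proof of Theorem~\ref{thm:halfspace}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

We have determined the pointer machine trade-off for colored simplex reporting up to a factor of $n^\vare$. The simple method of splitting the colors into about $Q$ groups turns out to be optimal. Three questions remain.
\begin{enumerate}
\item Our lower bounds do not apply to the word-RAM, or to general algorithms that spend polylogarithmic time per color. Can such algorithms achieve near-linear space and search time $n^\theta$ with $\theta<1$?
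\item What is the exact trade-off for colored halfspaces? We give no bound in $\IR^4$, and we do not show that Theorem~\ref{thm:halfspace} is tight.
\item The constants in Section~\ref{sec:hard} grow very quickly as $\vare$ decreases. Can the factor $n^\vare$ be replaced by a polylogarithmic one?
\end{enumerate}

\end{document}
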